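\documentclass[10pt]{article}
\usepackage[margin=2.54cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\GE}{\mathbf E}
\newcommand{\GP}{\mathbf P}
\newcommand{\id}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}

\title{\large\bf On the exact length of the key in privacy amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal key length of privacy amplification from $n$ copies of a classical source, at fixed variational distance $\eps$, up to a term that vanishes as $n\to\infty$.
The result holds whenever the joint distribution is a positive matrix of full row rank, and the converse applies to every hash function.
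For these sources it closes the gap between the hypothesis-testing bounds of Renes [arXiv:1708.05685] and shows that the upper bound, the smooth min-entropy, is never attained.
For symmetric sources the shortfall is exactly $\log(1/\eps)$.
In general it is given by a Gaussian variational problem, which we solve for almost every source in which the adversary has the larger alphabet.
In the solved cases two-universal hashing is optimal, by a new one-shot bound.
We also exhibit two sources with the same testing region whose optimal key lengths differ by a constant.
\end{abstract}

\section{Introduction}
A hash function sorts the values of a random variable into bins. In privacy amplification~\cite{BBR}, the bins should carry equal probability from the viewpoint of an adversary who holds correlated information. This can fail in two ways. A single value may be too likely to fit in any bin. Or a value that would fit in an empty bin may land in one that is already nearly full. The smooth min-entropy accounts for the first effect exactly. The subject of this paper is the second, and how far a well-chosen function can avoid it.

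Let $K_\eps$ be the size of the largest key that can be extracted from $Y$ against $Z$ with variational distance $\eps$. Renes~\cite[Theorem 1]{Renes} bounded $K_\eps$ on both sides by the type-II error of a hypothesis test. He showed that his converse is equivalent to those of Renner and Wolf~\cite{RW}, of Yang, Schaefer, and Poor~\cite{YSP} and, when nontrivial, of Watanabe and Hayashi~\cite{WH}. For $n$ independent copies such bounds determine $\log K_\eps$ to within $O(\log n)$~\cite{WH}. Hayashi~\cite{Hayashi} expanded an upper and a lower bound to constant order, leaving a gap of $\frac12\log n+O(1)$. For the binary symmetric source the logarithmic term is known to be absent~\cite{YSP} (see \cite[\S3.3]{Renes}). More recently, Regula and Tomamichel~\cite{RT} extended the sharpest classical leftover hash lemma to quantum adversaries, and Regula and Cheng~\cite{RC} showed that it gives the average error of $4^*$-universal families within a factor of three. None of these results determines the constant term of $\log K_\eps$.

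In \S\ref{sec:PA} we find this term for every positive source of full row rank. Theorem~\ref{thm:oneshot} is a one-shot bound for two-universal hashing which implies the achievability bounds of \cite{Renes,YSP}. Theorem~\ref{thm:main} gives the error of the best function to within $o(n^{-1/2})$, and hence the key length to within $o(1)$. For the binary symmetric source, the converse of \cite{Renes} turns out to overstate $K_\eps$ by a factor tending to $1/\eps$. At $\eps=10^{-10}$, the value in the numerical example there, the limit amounts to $33.2$ bits.

Most of the work is in the converse, which must exclude functions that leave extra room in a bin exactly when a heavy value is present. We show that the load of a bin is nearly unchanged when $O(\sqrt n)$ letters of $Z^n$ are resampled. It follows that a function can do nothing more useful than to sort its inputs by type. Sometimes even this is useless and sometimes it helps, as we show in \S\ref{sec:comp}.

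\section{Mathematical setup}
Alphabets are finite and logarithms are natural. Write $P=P_{YZ}$, and $P(y|z)$ for the conditional distribution. For $f:\mathcal Y\to\{1,\dots,K\}$ and $V=f(Y)$, let $\Delta(f)=\frac12\|P_{VZ}-\mu\|_1$, where $\mu=R_V\times P_Z$ and $R_V$ is uniform. Let $\Delta(K)=\min_f\Delta(f)$, and let $K_\eps$ be the largest $K$ with $\Delta(K)\le\eps$. A public seed only averages $\Delta(f)$, so it cannot increase $K_\eps$. Define
\[
E_\gamma(z)=\sum_y\big(P(y|z)-\gamma\big)_+,\qquad E_\gamma=\sum_zP_Z(z)E_\gamma(z).
\]
With $\beta_\alpha(P,Q)=\min\{\langle\Lambda,Q\rangle:\langle\Lambda,P\rangle\ge\alpha,\ 0\le\Lambda\le1\}$, the converse of \cite{Renes} is
\[
K_\eps\le\bar K_\eps:=\min_\eta\tfrac1\eta\,\beta_{\eps+\eta}(P_{YZ},\id_Y\times P_Z),
\]
and $\bar K_\eps$ is the real solution $K$ of $E_{1/K}=\eps$~\cite[Proposition 1]{Renes}.

Measure probability in units of the bin size by putting $X(y,z)=KP(y|z)$, and define the truncated load $\bar L(v,z)=\sum_{y\in f^{-1}(v)}\min(X,1)$. Since $1-\Delta(f)=\E_\mu\min(\bar L,1)$ and $\E_\mu\bar L=1-E_{1/K}$, we have
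\begin{equation}\label{eq:overflow}
\Delta(f)=E_{1/K}+\E_\mu(\bar L-1)_+ .
\end{equation}
We call the last term the \emph{overflow}.

Call $P$ \emph{regular} if all its entries are positive and its rank is $|\mathcal Y|\ge2$. Every positive source in which $Y$ is a bit that is not independent of $Z$ is regular. For $n$ copies of a regular source we keep the above notation, with $y$ and $z$ now sequences. Let $h(y,z)=-\ln P(y|z)$ have mean $H$, variance $\sigma^2$ and third central moment $\kappa_3$. Let $\Phi$ be the standard normal distribution function, fix $\eps\in(0,1)$, put $\tau=\sigma\Phi^{-1}(\eps)$, and consider key sizes
\begin{equation}\label{eq:K}
\ln K=nH+\sqrt n\,\tau+O(1).
\end{equation}

For $\hat P$ the joint type of $(y,z)$, let $\xi=\sqrt n(\hat P-P)$, and let $|\xi|$ be its $\ell_1$ norm. Denote by $U$ its row sums, which depend only on $y$, and by $T$ its column sums, which depend only on $z$. With $S=\langle h,\xi\rangle$ we have $\ln X=\ln K-nH-\sqrt nS$. Let $\cN$ be the space of matrices with zero row sums, and $\cN_0$ the subspace whose column sums also vanish.

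The limit law of $\xi$ is the centered Gaussian on zero-sum matrices with density proportional to $\exp(-\frac12\sum\xi^2/P)$. We use $\GP$, $\GE$ and $p$ for probabilities, expectations and densities under this law. The arguments $u,t,\tau$ stand for values of $U,T,S$, so that for example $p(u|\tau)$ is the density of $U$ given $S=\tau$. The Gaussian $(U,T,S)$ is nondegenerate, since $P$ is positive and not a product. Given $T=t$, the mean of $\xi$ is $t(z)P(y|z)$, and the covariance of $\langle F_1,\xi\rangle$ and $\langle F_2,\xi\rangle$ is $\E_P\mathrm{Cov}(F_1,F_2|Z)$.

To handle lattice effects, let $\mathbb G\subseteq\mathbb R$ be the closed group generated by the differences $h(y,z)-h(y,z')$. Then $\Theta=\ln X\bmod\mathbb G$ depends only on the type of $y$. We call the source \emph{nonlattice} if $\mathbb G=\mathbb R$. In that case $\Theta$ is trivial and can be ignored. For $\theta\in\mathbb R/\mathbb G$, let $\lambda_\theta$ be Lebesgue measure if $\mathbb G=\mathbb R$, and $d$ times counting measure on the coset $\theta$ if $\mathbb G=d\mathbb Z$.

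Below, $\tilde O$ hides powers of $\ln n$, and $C_c$ denotes continuous functions of compact support. The positive constants $c,C$ do not depend on $n$.

\begin{lemma}\label{lem:llt}
For a regular source and $K$ as in \eqref{eq:K}, the following hold.
\begin{enumerate}
\item[(a)] Each possible value of $\xi$ with $|\xi|\le\ln n$ has probability $(1+\tilde O(n^{-1/2}))\,p(\xi)$ times the volume of a lattice cell, and likewise for $U$ and $T$. For all $x$ and $0\le j\le\ln n$,
\[
P[\,|\xi|\ge j,\ x\le\ln X\le x+1\,]\le Cn^{-1/2}e^{-cj^2}.
\]
\item[(b)] If the law of $\Theta$ tends to $\pi$, so does its empirical law on any box of types of $y$ whose sides tend to infinity, uniformly in the position of the box. Moreover, $\xi$ and $\Theta$ are asymptotically independent.
\item[(c)] For $F\in C_c$ and $y$ with $U=u$ and $\Theta=\theta$,
\[
\sqrt n\,\E_P[F(\xi,\ln X)\,|\,y]=p(\tau|u)\,\GE\Big[\int F(\xi,x)\lambda_\theta(dx)\,\Big|\,u,\tau\Big]+o(1).
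\]
This is uniform over bounded $u$, and over bounded equicontinuous families of $F$ with a common compact support.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Stirling's formula, a count of the lattice points in a slab of width $O(n^{-1/2})$, and Hoeffding's bound $P[|\xi|>\ln n]\le Ce^{-c\ln^2n}$.

For (b), let $\chi$ be a character of $\mathbb R/\mathbb G$. If $\chi(h(y,z))$ is the same for all letters $y$, then $\chi(\Theta)$ is deterministic. Otherwise its mean tends to zero geometrically, and its average over a growing box, a product of normalized geometric sums, also tends to zero. Independence follows by using (a) on small boxes.

For (c), the count matrices compatible with $y$ lie in a coset of the integer lattice of $\cN$, on which $\ln X$ is affine. By (a) we need only see that the points $(\xi,\ln X)$ with $\ln X$ bounded equidistribute according to Lebesgue measure on $\{S=\tau\}$ times $\lambda_\theta$. If $\mathbb G=d\mathbb Z$, each level set of $\ln X$ is a coset of a fixed sublattice, and this is convergence of Riemann sums. If $\mathbb G=\mathbb R$, two basis vectors change $\ln X$ by incommensurable amounts. Summing along the first gives a continuous periodic function of the offset, and Weyl's theorem averages it along the second, uniformly in the starting point.
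\end{proof}

\section{Bounds on extractable randomness}\label{sec:PA}
The first result holds for every source and involves no asymptotics. Recall that a random function is two-universal if any two distinct inputs collide with probability at most $1/K$~\cite{CW}.

\begin{theorem}\label{thm:oneshot}
For any $P_{YZ}$ and two-universal $f$, with $\gamma'=\gamma+m/K$,
\begin{equation}\label{eq:oneshot}
\begin{split}
\E_f\Delta(f)\le\sum_zP_Z(z)\inf_{\gamma,m>0}\Big\{&E_{\gamma'}(z)+\big(m-E_\gamma(z)\big)_++\frac{(E_\gamma(z)-E_{\gamma'}(z))^2}{2m}\\
&+\frac12\Big(K\sum_y\min(P(y|z),\gamma)^2\Big)^{1/2}\Big\}.
\end{split}
\end{equation}
\end{theorem}

To state the exact result we need the cost of sharing a bin. A value of size $X=e^x$, placed in a bin already filled to level $b$, causes an overflow per unit probability of $k(x,b)$, and summing over sizes gives $\ell_\theta(b)$, where
\[
k(x,b)=e^{-x}\big(\min(e^x,1)-(1-b)_+\big)_+,\qquad \ell_\theta(b)=\int k(x,b)\,\lambda_\theta(dx).
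\]
In the nonlattice case $\ell(b)=-\ln(1-b)$ for $b<1$. In all cases $\ell_\theta$ is convex, increasing, at least $cb$, and infinite for $b\ge1$. Differentiation shows that $\ell_\theta(1-m)$ is Lipschitz in $\ln m$.

A \emph{profile} is a locally finite measure $g(du,d\theta)$. It records the density of a bin among the sequences $y$ with $(U,\Theta)=(u,\theta)$. Its background load and its cost are
\[
B_g(t)=\int p(u|t)\,\GP[S>\tau|u,t]\,g(du,d\theta),\qquad
J(g)=\int p(u|\tau)\,\GE\big[\ell_\theta(B_g(T))\,\big|\,u,\tau\big]\,g(du,d\theta).
\]
For a law $\pi$ on $\mathbb R/\mathbb G$, the flat profile is $g_0=du\times\pi$. Its background load is $s(t)=\GP[S>\tau|t]$. Set
\begin{equation}\label{eq:Gamma}
\Gamma=\inf\{\E J(g):g\text{ is a random profile with }\E g=g_0\},\qquad\Gamma_0=J(g_0).
\end{equation}

\begin{theorem}\label{thm:main}
Let $P$ be regular and let $K$ satisfy \eqref{eq:K}. Along any sequence of blocklengths on which the law of $\Theta$ has a limit $\pi$,
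\begin{equation}\label{eq:main}
\Delta(K)=E_{1/K}+\frac{p(\tau)}{\sqrt n}\big(\Gamma+o(1)\big).
\end{equation}
The bound \eqref{eq:oneshot} is at most the same expression with $\Gamma_0$ in place of $\Gamma$.
\end{theorem}

The condition on $\Theta$ is empty in the nonlattice case. In general, every sequence has a subsequence satisfying it.

\begin{prop}\label{prop:value}
We have $0<\Gamma\le\Gamma_0$. Equality $\Gamma=\Gamma_0$ holds if either
\begin{enumerate}
\item[(a)] $z\mapsto H(Y|Z=z)$ is not of the form $\E[F(Y)|Z=z]$, or
\item[(b)] $\E\big[h-\E[h|Z]\,\big|\,Y\big]=0$ and $\pi$ is a point mass.
\end{enumerate}
In the nonlattice case, with $\rho^2=\E\,\mathrm{Var}(h|Z)/\sigma^2$ and $N$ standard normal,
\begin{equation}\label{eq:G0}
\Gamma_0=-\E\ln\Phi\big(\rho\,\Phi^{-1}(\eps)+\sqrt{1-\rho^2}\,N\big).
\end{equation}
\end{prop}

By strict concavity of entropy, (a) holds whenever one posterior is a proper mixture of others. This covers every regular source with binary $Y$ and at least three distinct posteriors. Since failure of (a) forces an analytic determinant to vanish, (a) also holds for almost every source with $|\mathcal Z|>|\mathcal Y|$.

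Call $P$ \emph{symmetric} if its rows are permutations of one another, and so are its columns.

\begin{corollary}\label{cor:key}
For every regular source, $\limsup K_\eps/\bar K_\eps<1$. If the source is also symmetric, then $K_\eps/\bar K_\eps\to\eps$. If it is regular and nonlattice, then $K_\eps/\bar K_\eps\to e^{-\Gamma}$ and
\begin{equation}\label{eq:expansion}
\ln K_\eps=nH+\sqrt n\,\sigma\Phi^{-1}(\eps)+\frac{\kappa_3}{6\sigma^2}\big(\Phi^{-1}(\eps)^2-1\big)+1-\Gamma+o(1).
\end{equation}
\end{corollary}

\subsection{Proof of the converse}
Take any sequence of functions $f$. By \eqref{eq:overflow} we must show that $\liminf\sqrt n\,\E_\mu(\bar L-1)_+\ge p(\tau)\Gamma$. Passing to a subsequence, we may assume that the left side is a finite limit. For a function $\phi(y,z)$ define the partial load $L_\phi(v,z)=\sum_{y\in f^{-1}(v)}X\phi$, so that
\begin{equation}\label{eq:dens}
\E_\mu[L_\phi F(V,Z)]=\E_P[\phi\,F(f(Y),Z)]\qquad\text{for all }F.
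\end{equation}
Let $\cH=\{(\xi,\theta):S>\tau\}$, and regard $\phi\in C_c(\cH)$ as a function of $(y,z)$ through $(\xi,\Theta)$. On its support $X\to0$ uniformly, so for large $n$
\begin{equation}\label{eq:bounded}
|L_\phi|\le\|\phi\|_\infty\bar L .
\end{equation}
Hence $L_\phi$ is within $o(1)$ in $L^1(\mu)$ of a function bounded by $\|\phi\|_\infty$. In particular it is uniformly integrable.

We first examine how the loads respond to noise. A \emph{generator} is a $\mathcal Z\times\mathcal Z$ matrix $a$ with zero row sums and nonnegative off-diagonal entries. Let $z^a$ be the output when each letter of $z$ passes through the channel $I+a/\sqrt n$, and put $\sN_aF(v,z)=\E F(v,z^a)$. The generator $a_0(z,z')=P_Z(z')-\id[z=z']$ resamples letters from $P_Z$. Define
\[
c_a=\sum_{z\ne z'}P_Z(z)\,a(z,z')\,P(\cdot|z')\otimes(\id_{z'}-\id_z)\in\cN .
\]
The column sums of $c_a$ are $P_Za$. Since the posteriors span $\mathbb R^{\mathcal Y}$, the linear map $a\mapsto c_a$ takes the matrices with zero row sums onto $\cN$. Also
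\[
\langle h,c_a\rangle=-\sum_{z\ne z'}P_Z(z)\,a(z,z')\,D\big(P(\cdot|z')\,\|\,P(\cdot|z)\big)\le0
\]
for a generator, with strict inequality for $a_0$. Writing $\psi(\xi)=p(\xi|T)$, it follows that
\[
\phi^a(\xi,\theta)=\phi(\xi+c_a,\theta)\,\psi(\xi+c_a)/\psi(\xi)
\]
belongs to $C_c(\cH)$ whenever $\phi$ does.

\begin{lemma}\label{lem:shift}
For $\phi\in C_c(\cH)$ and a generator $a$, $\ \sN_aL_\phi-L_{\phi^a}\to0$ in $L^1(\mu)$.
\end{lemma}
\begin{proof}
For letters $y,z$ put $r_a(y,z)=\sum_{z'}a(z,z')P(y|z')/P(y|z)$. Then $\E[r_a|Z]=0$ and $c_a(y,z)=(P_Za)(z)P(y|z)-P(y,z)r_a(y,z)$. Since $\psi$ is proportional to $\exp(-\frac12\sum(\xi-T(z)P(y|z))^2/P)$, we get
\[
\psi(\xi+c_a)/\psi(\xi)=\exp\big(\langle r_a,\xi\rangle-\tfrac12\E r_a^2\big).
\]
Exchanging the sums over $y$ and $z^a$ gives, for any set $A$,
\begin{equation}\label{eq:exchange}
\E\big[L_\phi(v,z^a)\id[z^a\in A]\big]=\sum_{y\in f^{-1}(v)}X(y,z)\prod_i\Big(1+\frac{r_a(y_i,z_i)}{\sqrt n}\Big)\,\E\big[\phi(y,z')\id[z'\in A]\big],
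\end{equation}
where the $z_i'$ are independent with laws proportional to $(I+a/\sqrt n)(z_i,z_i')\,P(y_i|z_i')$. Take $A$ to be everything. For bounded $\xi$, the increment $\xi(y,z')-\xi(y,z)$ has mean $c_a+o(1)$ and variance $O(n^{-1/2})$, and the product tends to $\psi(\xi+c_a)/\psi(\xi)$. The product never exceeds $e^{\langle r_a,\xi\rangle}$, which is bounded in $L^2(P)$. So the coefficient of $X$ differs from $\phi^a$ by $o(1)$ in $L^1(P)$, and \eqref{eq:dens} completes the proof.
\end{proof}

The central step is to remove the average over the noise. If a load were sensitive to noise, then tilting the noise along its gradient would make the load large, contradicting \eqref{eq:bounded}. The idea of such a tilt comes from work on Talagrand's convolution conjecture~\cite{EL,Chen}, though we use no result from there.

\begin{lemma}\label{lem:stable}
For $\phi\in C_c(\cH)$ and a generator $a$, $\ L_\phi(V,Z^a)-L_{\phi^a}(V,Z)\to0$ in probability when $(V,Z)\sim\mu$.
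\end{lemma}
\begin{proof}
We may assume $0\le\phi\le1$. Put $G=\min(L_\phi,1)$ and $q=n^{-1/2}$. Let $G=\sum_dG_d$ be the orthogonal decomposition of $G(v,\cdot)$ by degree~\cite[Ch.~8]{OD}, with norms taken in $L^2(\mu)$. The operator $\sN_{\delta a_0}$ multiplies $G_d$ by $(1-\delta q)^d$. We claim that
\begin{equation}\label{eq:lowdeg}
\sum_{d\ge\eta\sqrt n}\|G_d\|^2\to0\qquad\text{for every }\eta>0.
\end{equation}
Let $\bar G=\sN_{a_0}G$, let $z^{i\to b}$ be $z$ with its $i$th letter set to $b$, and define
\[
\alpha_i(b)=\big(\bar G(v,z^{i\to b})-\bar G(v,z)\big)_+,\qquad Q(v,z)=q\sum_{i,b}P_Z(b)\,\alpha_i(b)^2 .
\]
Exchanging $z_i$ and $b$ shows that $\E_\mu Q=\sum_dqd(1-q)^{2d}\|G_d\|^2$. We first prove that $\E_\mu Q\to0$, by comparing two experiments.

In experiment 0, $(V,Z)\sim\mu$ and $Z'=Z^{a_0}$. Condition on $(V,Z)$, and write $G$ for $G(V,Z')$. Let $m_i$ be the mean of $\alpha_i(Z_i')$, and put $A=\sum_i(\alpha_i(Z_i')-m_i)$. If $G^i(b)$ is the mean of $G$ given $Z_i'=b$, then $\alpha_i(b)=(1-q)(G^i(b)-G^i(Z_i))_+$. Write the variance of $G^i(Z_i')$, and its covariance with $\alpha_i(Z_i')$, as sums over pairs of letters. All terms are nonnegative. Keeping the pairs $\{Z_i,b\}$, and using Bessel's inequality, gives
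\begin{equation}\label{eq:Q}
Q\le\sum_i\mathrm{Var}\,G^i(Z_i')\le1,\qquad \E_0[GA|V,Z]\ge Q,\qquad\E_0[A^2|V,Z]\le Q.
\end{equation}

In experiment 1, $(Y,Z')\sim P$, $V=f(Y)$ and $Z=(Z')^{a_0}$. Put $\Omega=\phi(Y,Z')\cdot(G/L_\phi)(V,Z')\in[0,1]$, with $0/0=0$. By \eqref{eq:dens} and reversibility of resampling,
\begin{equation}\label{eq:plant}
\E_1[\Omega F]=\E_0[GF]\qquad\text{for all }F(V,Z,Z').
\end{equation}
Given $(Y,Z)$, the $Z_i'$ are independent. Since $P$ is positive, $Z_i'$ equals $b\ne Z_i$ with probability at most $CqP_Z(b)$. Thus $\xi(Y,Z')$ has conditional variance $O(q)$. As $\E_1|\Omega-\phi|=\E_\mu(L_\phi-1)_+\to0$, it follows that
\begin{equation}\label{eq:Omega}
\Omega-\E_1[\Omega|Y,Z]\to0\quad\text{in }L^2 .
\end{equation}
Let $m_i'=\E_1[\alpha_i(Z_i')|Y,Z]$ and $\bar A=\E_1[A|Y,Z]=\sum_i(m_i'-m_i)$. The same probability bound and $Q\le1$ give $\mathrm{Var}_1(A|Y,Z)\le C$ and $\sum_im_i'^2\le Cq$.

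Now fix $M>0$ and consider the tilts
\[
\Lambda=\prod_i\frac{1+M\alpha_i(Z_i')}{1+Mm_i},\qquad\Lambda'=\prod_i\frac{1+M\alpha_i(Z_i')}{1+Mm_i'} .
\]
We have $\E_0\Lambda=1$, $\E_1[\Lambda'|Y,Z]=1$ and $\E_1\Lambda'^2\le e^{CM^2}$. The inequalities $x-x^2/2\le\ln(1+x)\le x$ for $x\ge0$ give $\Lambda\ge\Lambda'\exp(M\bar A-CM^2q)$. Hence for $\eta>0$, by \eqref{eq:plant} and \eqref{eq:Omega},
\[
1\ge\E_0[G\Lambda]=\E_1[\Omega\Lambda]\ge e^{M\eta-o(1)}\,\E_1\big[\Omega\Lambda'\id[\bar A>\eta]\big]=e^{M\eta}\,\E_1\big[\Omega\id[\bar A>\eta]\big]+o(1).
\]
As $M$ is arbitrary, $\E_1[\Omega\id[\bar A>\eta]]\to0$. Also $\E_1[\Omega\bar A^2]\le2\E_0[GA^2]+2\E_1(A-\bar A)^2\le C$. Therefore $\limsup\E_1[\Omega\bar A]\le0$ by Cauchy--Schwarz. Finally, \eqref{eq:Q}--\eqref{eq:Omega} give $\E_\mu Q\le\E_1[\Omega A]=\E_1[\Omega\bar A]+o(1)$, so $\E_\mu Q\to0$.

This shows that the weight of $G$ on degrees $\eta\sqrt n\le d\le M\sqrt n$ vanishes for all fixed $\eta,M$. For higher degrees, choose $\delta>0$ so small that $\phi=\phi_1^{\delta a_0}$ for some $\phi_1\in C_c(\cH)$. By Lemma~\ref{lem:shift} and \eqref{eq:bounded}, $G$ is within $o(1)$ in $L^1$ of $\sN_{\delta a_0}$ applied to a bounded function. Both functions are bounded, so the same holds in $L^2$. The weight above degree $M\sqrt n$ is then at most $Ce^{-2\delta M}+o(1)$. This proves \eqref{eq:lowdeg}.

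To finish, let $Z',Z''$ be conditionally independent copies of $Z^a$. The law of $(Z_i',Z_i'')$ is symmetric, with off-diagonal entries $O(q)$ and marginals $P_Z+O(q)$. Changing its diagonal by $O(q)$ makes the marginals exactly $P_Z$. The resulting reversible kernel has eigenvalues $1-O(q)$, so under the modified law
\[
\E\big(G(V,Z')-G(V,Z'')\big)^2\le2\sum_d\min(1,Cqd)\|G_d\|^2\to0 .
\]
The $\chi^2$ divergence of the true law from the modified one is $O(1/n)$ per letter, hence bounded overall. So the difference also vanishes in probability under the true law, which means that $G(V,Z^a)-\sN_aG(V,Z)\to0$ in probability. We may replace $G$ by $L_\phi$ in both places, because $L_\phi$ vanishes unless $T$ is bounded, and there the law of $Z^a$ has bounded density with respect to that of $Z$. Lemma~\ref{lem:shift} now gives the claim.
\end{proof}

It follows that in the limit all partial loads come from a single profile. Write
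\[
M_g(\phi,t)=\int p(u|t)\,\GE[\phi(\xi,\theta)|u,t]\,g(du,d\theta).
\]

\begin{lemma}\label{lem:profile}
Along a subsequence there is a random profile $g$, with $\E g=g_0$ and independent of the Gaussian $T$, such that under $\mu$ the variables $T$ and $L_\phi$, $\phi\in C_c(\cH)$, converge jointly in law to $T$ and $M_g(\phi,T)$.
\end{lemma}
\begin{proof}
The map $\phi\mapsto L_{\phi/\psi}$ is a random measure on $\cH$ with locally bounded mean, so it is tight in the vague topology. Let $(T,\mathsf m)$ be a subsequential limit in law of $T$ and this measure. Then $\mathsf m$ is supported on the matrices with column sums $T$. By the definition of $\phi^a$, Lemma~\ref{lem:stable} says that
\begin{equation}\label{eq:transl}
L_{\phi/\psi}(V,Z^a)-L_{\phi(\cdot+c_a)/\psi}(V,Z)\to0\quad\text{in probability.}
\end{equation}

Suppose $P_Za=0$. Then $\sN_a$ is a contraction on $L^2(\mu)$ which preserves degrees, and $\|I-\sN_a\|\le\min(2,Cd/\sqrt n)$ on degree $d$. By \eqref{eq:lowdeg}, we may replace $Z^a$ by $Z$ in \eqref{eq:transl}. Hence $\mathsf m(\phi)=\mathsf m(\phi(\cdot+c_a))$ almost surely.

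Every $c\in\cN_0$ equals $c_a$ for a matrix $a$ with zero row sums and $P_Za=0$. Adding a large multiple of $a_0$ to $a$ writes $c=c_{a_1}-c_{a_2}$ with two generators of this kind. Therefore $\mathsf m(\phi)=\mathsf m(\phi(\cdot+c))$ whenever both functions lie in $C_c(\cH)$. By separability this holds almost surely for all such $\phi$ and $c$ at once. Since $S$ is not constant on $\cN_0$, any compact set can be translated into $\cH$ along $\cN_0$, so $\mathsf m$ extends uniquely to an $\cN_0$-invariant measure. In linear coordinates $\xi=(u,t,\omega)$ with $\omega\in\cN_0$, this gives
\[
\mathsf m=g(du,d\theta)\,\delta_T(dt)\,d\omega
\]
for a random profile $g$. The limit of $L_\phi$ is $\mathsf m(\phi\psi)=M_g(\phi,T)$.

For independence, fix a generator $a$ and put $e=P_Za$. Take $F_1(t)$ and $\chi(u,\theta)$ in $C_c$, with $\chi$ vector-valued, and let $F_2$ be bounded and continuous. Choose $\phi=\chi(u,\theta)\chi_1(t)\chi_2(\omega)\in C_c(\cH)$ with $\chi_1=1$ on the support of $F_1$ and $\int\chi_2=1$. We compute the limit of $\E[F_1(T(Z^a))F_2(L_{\phi/\psi}(V,Z^a))]$ in two ways. The first uses \eqref{eq:transl} and $T(Z^a)-T(Z)\to e$. The second uses the density of $Z^a$ with respect to $Z$, which tends to $p(T-e)/p(T)$ locally uniformly. The result is
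\[
\E\Big[F_1(T+e)\,F_2\Big(\int\chi\,dg\Big)\Big]=\E\Big[\frac{p(T-e)}{p(T)}F_1(T)\,F_2\Big(\int\chi\,dg\Big)\Big].
\]
Thus $t\mapsto\E[F_2|T=t]$ agrees almost everywhere with its translate by $e$. Every zero-sum vector is of the form $P_Za$, so this function is almost everywhere constant, and $g$ is independent of $T$.

Finally, uniform integrability gives $\E M_g(\phi,T)=\lim\E_P\phi$. By Lemma~\ref{lem:llt}(b), this means $\E g=g_0$.
\end{proof}

The overflow is caused by values with $X$ of order one. These lie on the boundary of $\cH$ and have probability $O(n^{-1/2})$, so Lemma~\ref{lem:profile} does not yet apply to them. We move them into $\cH$ by noise with a random generator.

Let $P^+$ be a right inverse of the matrix $P$. For small $r>0$ put $a=r(a_0+P^+\zeta_0)$, where $\zeta_0\in\cN$ has a continuous density supported in a fixed small ball about zero. Then $a$ is a generator with positive off-diagonal entries. The matrix $\zeta=Pa=r(\zeta_0-c_{a_0})$ has size $O(r)$ and a continuous density $\varrho$ on $\cN$, compactly supported in $\{\langle h,\zeta\rangle>0\}$. Given $a$, define a random letterwise map $\sR$ on $\mathcal Z^n$ by drawing the image of each possible letter at each position independently from $I+a/\sqrt n$.

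\begin{lemma}\label{lem:smooth}
For $F\in C_c$, the law of $(Y,\sR Z)$ weighted by $\sqrt nF(\xi,\ln X)$ is within $o(1)$ in total variation of the law of $(Y,Z)$ weighted by $\hat F\in C_c(\cH)$. Here, for $\xi'$ with row sums $u$,
\[
\hat F(\xi',\theta)=\frac{p(\tau|u)}{p(\xi'|u)}\,\GE\Big[\varrho(\xi'-\xi)\int F(\xi,x)\lambda_\theta(dx)\,\Big|\,u,\tau\Big].
\]
\end{lemma}
\begin{proof}
Both measures are invariant under permutations of the positions, so it suffices to compare joint types. Fix $a$ and a pair of sequences with bounded $\xi$. The number of changes among positions carrying a given pair of letters $(y,z)$ is binomial, with success probability $O(n^{-1/2})$. It is therefore within $O(n^{-1/2})$ in total variation of a Poisson variable of equal mean~\cite{BH}. That mean is $\lfloor\sqrt n\rfloor P(y,z)|a(z,z)|+O(1)$, and dropping the $O(1)$ costs $o(1)$.

The increment of the count matrix is thus within $o(1)$ of a sum of $\lfloor\sqrt n\rfloor$ independent compound Poisson steps. These have mean $\zeta$, and their jumps generate the integer lattice of $\cN$. By the lattice local limit theorem~\cite[\S22]{BR}, the increment of $\xi$ is within $o(1)$ of $\zeta+n^{-1/4}\Sigma(\zeta)^{1/2}N$ rounded to the lattice. Here $N$ is standard normal on $\cN$, and the covariance $\Sigma(\zeta)$ is positive definite and affine in $\zeta$.

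Now average over $\zeta$. For fixed $N$, the map $\zeta\mapsto\zeta+n^{-1/4}\Sigma(\zeta)^{1/2}N$ tends to the identity in $C^1$, so the law of its image tends to $\varrho$ in total variation. Hence the law of the increment is within $o(1)$ of the discretization of $\varrho$, uniformly over bounded $\xi$. Apply Lemma~\ref{lem:llt}(c) to the family $F(\xi,x)\varrho(\xi'-\xi)$, and divide by the probability of $\xi'$ given $y$ from Lemma~\ref{lem:llt}(a).
\end{proof}

We can now bound the overflow. Fix $F\in C_c$ with $0\le F\le1$, and $\phi\in C_c(\cH)$ with $0\le\phi<1$. Put $G=\min(L_\phi,1)$. Let $\E_*$ denote integration against $P$ weighted by $\sqrt nF(\xi,\ln X)$, with $V=f(Y)$ and with independent random maps. Its total mass is bounded. We write $o_r(1)$ for quantities that vanish when first $n\to\infty$ and then $r\to0$.

Except with probability $o(1)$, $\sR$ changes $O(r\sqrt n)$ letters, and so moves $\xi(y,z)$ by $O(r)$ for every $y$. Use \eqref{eq:exchange} on this event, and bound the product by $e^{\langle r_a,\xi\rangle}$, which is $1+O(r)$ near the support of $\phi$. Since $\max\phi<1$, for small $r$ there is $\phi_1\in C_c(\cH)$ with $0\le\phi_1\le1$ such that
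\begin{equation}\label{eq:harnack}
\E_\sR\,G(v,\sR z)\le L_{\phi_1}(v,z)+o(1)\qquad\text{uniformly in }(v,z).
\end{equation}

Next let $\sR_1,\sR_2$ be independent copies of $\sR$. We have $\|\phi^a-\phi\|_\infty=o_r(1)$. By Lemma~\ref{lem:stable} and \eqref{eq:bounded}, $|G(V,\sR_2Z)-G(V,Z)|\le o_r(1)$ outside an event whose probability under $\mu$ vanishes as $n\to\infty$. Lemma~\ref{lem:smooth}, \eqref{eq:dens} and the uniform integrability of $L_{\hat F}$ then give
\[
\E_*|G(V,\sR_2\sR_1Z)-G(V,\sR_1Z)|=o_r(1).
\]
The same holds with the indices exchanged. The two maps commute unless both act at a common position, which has probability $O(r^2)$. Hence $\E_*|G(V,\sR_1Z)-G(V,\sR_2Z)|=o_r(1)$. Averaging over $\sR_2$ and using \eqref{eq:harnack}, we obtain
\begin{equation}\label{eq:below}
\E_*\big(G(V,\sR Z)-L_{\phi_1}(V,Z)\big)_+=o_r(1).
\end{equation}

For large $n$, no pair $(y,z)$ lies in the supports of both $F$ and $\phi_1$. For nonnegative numbers, $(b+\sum_jx_j-1)_+\ge\sum_j(x_j-(1-b)_+)_+$. Apply this in each bin with $b=L_{\phi_1}$. Since $k$ is nondecreasing and Lipschitz in $b$ for bounded $x$, and constant for $b\ge1$, \eqref{eq:below} gives
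\[
\sqrt n\,\E_\mu(\bar L-1)_+\ge\E_*k\big(\ln X,L_{\phi_1}(V,Z)\big)\ge\E_*k\big(\ln X,L_\phi(V,\sR Z)\big)-o_r(1).
\]
Approximate $k$ uniformly, for $x$ in the relevant compact range, by finite sums of products $k_1(x)k_2(b)$ of bounded continuous functions. By Lemma~\ref{lem:smooth} and \eqref{eq:dens}, each product contributes $\E_\mu[L_{\widehat{Fk_1}}\,k_2(L_\phi)]+o(1)$. By Lemma~\ref{lem:profile} this tends to $\E[M_g(\widehat{Fk_1},T)\,k_2(M_g(\phi,T))]$. Insert the definition of $\widehat{Fk_1}$ and use the independence of $g$ and $T$. We find that $\E_*k(\ln X,L_\phi(V,\sR Z))$ tends to
\[
\E\int p(u,\tau)\,\GE\Big[\int F(\xi,x)\,k\big(x,M_g(\phi,T+\zeta_Z)\big)\lambda_\theta(dx)\,\Big|\,u,\tau\Big]\,g(du,d\theta),
\]
where $\zeta_Z$ denotes the column sums of $\zeta$, and the outer expectation is over $g$ and $\zeta$. Letting $r\to0$ removes $\zeta_Z$, by continuity of $M_g(\phi,\cdot)$ and dominated convergence. Now let $\phi$ increase to $\id_\cH$ and $F$ to $1$. By monotone convergence the expression tends to $p(\tau)\E J(g)\ge p(\tau)\Gamma$. This proves the converse.

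\subsection{Proof of achievability}
Both direct statements rest on one estimate. It treats light values by their variance, as in the leftover hash lemma, and heavy values by their collisions.

\begin{lemma}\label{lem:bin}
Let $I_j$ be indicator variables with $\E I_j=q_j$ and $\E I_iI_j\le q_iq_j$ for $i\ne j$. Let $a_j,b_j\ge0$ and $b=\sum_jq_jb_j$. For every $m>0$,
\[
\begin{split}
\E\Big(\sum_j(a_j+b_j)I_j-1\Big)_+\le{}&\sum_jq_j(a_j-m)_++(b+m-1)_+\\
&+\frac1{2m}\Big(\sum_jq_j\min(a_j,m)\Big)^2+\frac12\Big(\sum_jq_jb_j^2\Big)^{1/2}.
\end{split}
\]
\end{lemma}
\begin{proof}
Put $A=\sum_j\min(a_j,m)I_j$ and $B=\sum_jb_jI_j$. The variable on the left is at most
\[
\sum_j(a_j-m)_+I_j+(b+m-1)_++(A-m)_++(B-b)_+ .
\]
For $x_j\in[0,1]$ we have $\sum_jx_j-1\le\sum_{i<j}x_ix_j$, since both sides are affine in each variable and the inequality holds at the vertices. Taking $x_j=\min(a_j/m,1)I_j$ bounds $\E(A-m)_+$ as claimed. Lastly, $\E(B-b)_+=\frac12\E|B-b|$ and $\mathrm{Var}\,B\le\sum_jq_jb_j^2$.
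\end{proof}

For Theorem~\ref{thm:oneshot}, fix $z$ and draw $v$ uniformly. Take $I_y=\id[f(y)=v]$, $b_y=\min(X,K\gamma)$ and $a_y=X-b_y$. Then $q_y=1/K$ and $b=1-E_\gamma(z)$. The left side of the lemma is the expected variational distance given $z$, and the four terms on the right are those of \eqref{eq:oneshot}.

For Theorem~\ref{thm:main}, take a random profile with $\E g=g_0$ and $\E J(g)<\infty$. Finite cost and lower semicontinuity of $B_g$ force $B_g\le1$ everywhere. Up to a Gaussian factor $B_g$ is a Laplace transform, so it is then continuous. Replace $g$ by $(1-\delta)g+\delta g_0$. Since $\ell_\theta(1-m)$ is Lipschitz in $\ln m$, this raises the expected cost by at most $O(\delta\ln\frac1\delta)$. We may therefore assume
\begin{equation}\label{eq:slack}
1-B_g(t)\ge\delta(1-s(t))\ge e^{-C(1+|t|^2)}.
\end{equation}
Also, $B_g(0)\le1$ bounds the mass of $g$ on $\{|u|\le j\}$ by $e^{C(1+j^2)}$.

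Partition the space of $u$ into boxes with $\lceil\ln n\rceil$ lattice cells per side. By Lemma~\ref{lem:llt}(b), a uniformly chosen type in a box can be coupled with $\theta\sim\pi$ so that its value of $\Theta$ is at mean distance $o(1)$ from $\theta$. Move the mass of $g$ in each box to the types in that box, according to the conditional law given $\theta$. Call the result $g^{(n)}$. The expected transport distance on compact sets is $o(1)$, so $g^{(n)}\to g$ vaguely in probability. Let $w_g(y)$ be the mass of $g^{(n)}$ at the type of $y$, divided by the cell volume. For $|U|\le\ln n$ we have $\E w_g=1$ and $w_g\le e^{C\ln^2n}$.

Draw independent copies $g_1,\dots,g_K$ of $g$. Send each $y$ with $|U|\le\ln n$, independently, to bin $v$ with probability proportional to $w_{g_v}(y)$, and send the other sequences anywhere. There are polynomially many types and $K$ is exponentially large. By Chebyshev's inequality, apart from an exponentially unlikely choice of profiles, all these probabilities are at most $(1+1/n)w_{g_v}(y)/K$. Pairs with $|\xi|>\ln n$ add at most their total probability to the overflow, and we discard them.

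Fix the profiles and $(v,z)$, and write $g=g_v$. Apply Lemma~\ref{lem:bin} with
\[
b_y=\min(X,n^{-2}),\qquad a_y=\min(X,1)-b_y,\qquad m=\max\big(1-B_g(T)-\delta_n,\ \delta_n\big),
\]
where $\delta_n=n^{-1/2+c_0}$ for a small $c_0>0$. We need the two estimates
\begin{equation}\label{eq:two}
\begin{split}
\E_P\big[w_g\id[X\le n^{-2}]\,\big|\,z\big]&\le B_g(T)+\tilde O(n^{-1/2}),\\
\E_P\big[w_g\min(1,1/X)\id[X>n^{-2}]\,\big|\,z\big]&=\tilde O(n^{-1/2}).
\end{split}
\end{equation}
The first follows by comparing the sum with an integral through Lemma~\ref{lem:llt}(a), because the kernel $p(u|t)\GP[S>\tau|u,t]$ varies by a factor $1+\tilde O(n^{-1/2})$ over a box. In the second, the range $\ln X>\ln^3n$ is negligible by the bound on $w_g$. The rest lies in a slab $|S-\tau|=\tilde O(n^{-1/2})$. Its Gaussian probability given $(u,t)$ is $\tilde O(n^{-1/2})\GP[S>\tau|u,t]$, since the hazard rate there is $O(\ln n)$. So it contributes $\tilde O(n^{-1/2})B_g(T)$.

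By \eqref{eq:two}, $b\le B_g(T)+\delta_n$ and $\sum_yq_ya_y=\tilde O(n^{-1/2})$. The fourth term of the lemma is therefore $O(1/n)$, and the third is $\tilde O(n^{-1/2-c_0})$. The second is at most $2\delta_n$, and vanishes unless $1-B_g(T)<2\delta_n$. By \eqref{eq:slack} this requires $|T|\ge c\sqrt{\ln n}$, which has probability $O(n^{-c_1})$ with $c_1>0$ independent of $c_0\le\frac14$. Choosing $c_0<c_1$ makes all three terms $o(n^{-1/2})$ on average.

The average of the first term is at most $(1+1/n)\E[w_g(Y)\,k(\ln X,1-m)]$. Since $m\ge\frac12(1-B_g(T))$, \eqref{eq:slack} gives
\[
k(\ln X,1-m)\le\min(1,1/X)\,\id[\ln X\ge-C(1+|T|^2)].
\]
This bound does not involve $g$, and $\E w_g=1$. By Lemma~\ref{lem:llt}(a), inserting a cutoff $F(\xi,\ln X)\in C_c$ with $0\le F\le1$ then costs an arbitrarily small multiple of $n^{-1/2}$. With the cutoff, replacing $1-m$ by $B_g(T)$ costs $o(n^{-1/2})$. For fixed $g$, Lemma~\ref{lem:llt} shows that $\sqrt n$ times what remains is
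\[
\int p(u,\tau)\,\GE\Big[\int F(\xi,x)\,k(x,B_g(T))\lambda_\theta(dx)\,\Big|\,u,\tau\Big]\,g^{(n)}(du,d\theta)+o(1).
\]
The integrand is continuous with compact support, and all these quantities are bounded uniformly in $g$. By bounded convergence their mean has a limit no larger than $p(\tau)\E J(g)$. Optimizing over $g$ proves \eqref{eq:main}.

For $g=g_0$ we have $w_g=1$. With $K\gamma=n^{-2}$ and the above $m$, the expression in \eqref{eq:oneshot} equals $E_{1/K}(z)$ plus the four terms just estimated, with the discarded pairs restored. Restoring them changes the average by $O(\sqrt n\,e^{-c\ln^2n})$. This proves the last sentence of Theorem~\ref{thm:main}.

\subsection{Comparison of the bounds}\label{sec:comp}
To recover the earlier achievability bounds, let $m\to0$ in \eqref{eq:oneshot} and use the level $\gamma Q_Z(z)/P_Z(z)$ at each $z$. Cauchy--Schwarz gives
\[
\E_f\Delta(f)\le\sum_{y,z}\big(P(y,z)-\gamma Q_Z(z)\big)_++\frac12\Big(K\sum_{y,z}\frac{\min(P(y,z),\gamma Q_Z(z))^2}{Q_Z(z)}\Big)^{1/2},
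\]
which is \cite[Lemma 2]{YSP}. That bound in turn implies the lower bound of \cite[Theorem 1]{Renes}, as shown in \cite[\S3.3]{Renes}. The gain from $m>0$ is that a heavy value keeps as much of its probability as fits in the free part of a bin. We turn to the comparison with the earlier converse.

\begin{proof}[Proof of Proposition~\ref{prop:value}]
The flat profile is admissible, so $\Gamma\le\Gamma_0$. From $\ell_\theta(b)\ge cb$ we get $J(g)\ge c\,g(\{|u|\le1\})^2$, and Jensen's inequality gives $\Gamma>0$. For the equality cases put $\bar g(t)=\int p(u|t)\,g(du,d\theta)$, so that $\E\bar g(t)=1$.

Under (a) there is a vector $e$ with $\sum_ze(z)P(y|z)=0$ for all $y$ and $\sum_ze(z)H(Y|Z=z)>0$. Its entries sum to zero. Replacing $t$ by $t+je$ leaves the conditional law of $U$ unchanged and shifts $S$ by a positive multiple of $j$. Hence $B_g(t+je)$ increases to $\bar g(t)$ as $j\to\infty$. Finite cost thus forces $\bar g\le1$, and so $\bar g\equiv1$ almost surely. By full rank, the conditional mean of $U$ takes every value as $t$ varies. Uniqueness of the Laplace transform then shows that the $u$-marginal of $g$ is Lebesgue measure. Therefore $B_g=s$ and $\E J(g)=J(g_0)$.

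Under (b), $U$ and $S$ are independent given $T$. Then $B_g=s\bar g$ and $J(g)=\GE[\bar g(T)\,\ell_\theta(s(T)\bar g(T))\,|\,\tau]$. The function $x\mapsto x\,\ell_\theta(sx)$ is convex, so $\E J(g)\ge J(g_0)$.

Finally, let $W=(S-\GE[S|T])/(\rho\sigma)$. Given $S=\tau$ we have $1-s(T)=\Phi(W)$, and $W$ is normal with mean $\rho\Phi^{-1}(\eps)$ and variance $1-\rho^2$. This gives \eqref{eq:G0}.
\end{proof}

The same split of the variance governs the second-order term for other $f$-divergence criteria, as found by Berta, Cheng, and Tomamichel~\cite{BCT}. For the variational distance it is invisible at second order, and \eqref{eq:G0} shows that it returns at constant order.

\begin{proof}[Proof of Corollary~\ref{cor:key}]
We have $E_{1/K}=\E_P(1-1/X)_+$. This is the probability that $\sum_ih(Y_i,Z_i)$, plus an independent exponential variable of mean one, is at most $\ln K$. By the Berry--Esseen theorem, $\bar K_\eps$ satisfies \eqref{eq:K}. For fixed $m\in(0,1]$, Lemma~\ref{lem:llt} gives
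\begin{equation}\label{eq:slope}
E_{m/K}-E_{1/K}=\E_Pk(\ln X,1-m)=\frac{p(\tau)}{\sqrt n}\Big(\int\ell_\theta(1-m)\,\pi(d\theta)+o(1)\Big).
\end{equation}
Thus, for bounded $\ln(K/\bar K_\eps)$, the quantity $\sqrt n(E_{1/K}-\eps)$ has the sign of this logarithm and tends to zero exactly when the logarithm does. The first claim follows from $\Gamma>0$ and $K_\eps\le\bar K_\eps$.

In the nonlattice case, \eqref{eq:main} and \eqref{eq:slope} give $\Delta(K)=E_{e^{-\Gamma}/K}+o(n^{-1/2})$. For a symmetric source, $\Theta$ is deterministic, condition (b) holds, and $s\equiv1-\eps$. Hence $\Delta(K)=E_{\eps/K}+o(n^{-1/2})$ along every subsequence on which $\Theta$ converges, and so along the whole sequence. The two limits follow.

For \eqref{eq:expansion}, put $x=\Phi^{-1}(\eps)$ and $\ln K=nH+\sqrt n\tau+j$. The Edgeworth expansion for nonlattice sums~\cite[XVI.4]{Feller} gives
\[
E_{1/K}=\eps+\frac{p(\tau)}{\sqrt n}\Big(j-1-\frac{\kappa_3}{6\sigma^2}(x^2-1)+o(1)\Big).
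\]
This determines $\ln\bar K_\eps$ up to $o(1)$, as in \cite{Hayashi}. Subtracting $\Gamma$ completes the proof.
\end{proof}

Sorting by type can help, so $\Gamma$ cannot always be replaced by $\Gamma_0$.

\begin{prop}\label{prop:example}
Let $Y=Z+N$ in $\mathbb Z_3$, where $N$ has law $(1,2,3)/6$ and is independent of $Z$, and $P_Z$ is positive. Let $\eps\le\Phi(-1)$. Then $\Gamma_0=\ln(1/\eps)$, and $\Gamma=\Gamma_0$ if and only if $P_Z$ is uniform.
\end{prop}
\begin{proof}
The source is regular and nonlattice, with $\rho=1$. If $P_Z$ is uniform, it is symmetric. Otherwise $\mathrm{Cov}(U,S)\ne0$, since this vector is the convolution on $\mathbb Z_3$ of two nonconstant real vectors, $P_Z$ and $P_N(-\ln P_N-H)$.

Take $g=(1+\eta_0\cos(\langle\kappa,u\rangle+\vartheta))\,du$ with a uniform phase $\vartheta$. The Gaussian conditional mean of this density given $(T,S)$ is $1+\eta\cos(\alpha+\omega(S-\tau)/\sigma)$, where $\alpha$ is a uniform phase for each value of $T$. By the choice of $\kappa$ and $\eta_0$, the frequency $\omega$ can be any real number and $\eta>0$ can be arbitrarily small. Put $x=\Phi^{-1}(\eps)$, $\varphi=\Phi'$ and $I=\int_0^\infty\varphi(x+j)e^{i\omega j}dj$. Then
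\[
\E J(g)=-\E\big[(1+\eta\cos\alpha)\ln\big(\eps-\eta\,\mathrm{Re}(e^{i\alpha}I)\big)\big]=\ln\frac1\eps+\frac{\eta^2}{4\eps^2}\big(2\eps\,\mathrm{Re}\,I+|I|^2\big)+O(\eta^3).
\]
Integration by parts gives $I=i\varphi(x)/\omega+x\varphi(x)/\omega^2+O(\omega^{-3})$. For large $\omega$, the coefficient of $\eta^2$ therefore has the sign of $2x\eps+\varphi(x)$. This is negative for $x\le-1$, by the Mills bound $\eps>|x|\varphi(x)/(1+x^2)$.
\end{proof}

In this example the curve $\alpha\mapsto\beta_\alpha(P_{YZ},\id_Y\times P_Z)$ is independent of $P_Z$ at every blocklength. Hence no formula in terms of that curve alone can give $\log K_\eps$ to within $o(1)$ for all regular sources.

The rank hypothesis cannot be dropped either. Let $A,Y',Z_2$ be independent uniform bits. Let $Z_1$ be $Y'$ flipped with probability $\frac13$ if $A=Z_2$, and $\frac14$ otherwise. The source $Y=(A,Y')$, $Z=(Z_1,Z_2)$ is positive and symmetric. Since $A$ is independent of $Z$, we can output $A^n$ together with a key extracted from $Y'^n$ against $(A^n,Z^n)$. This auxiliary source is regular and nonlattice, with $\rho<1$, and its $\bar K_\eps$ is smaller by exactly the factor $2^n$. So the original source has $\liminf K_\eps/\bar K_\eps\ge e^{-\Gamma_0}$, with $\Gamma_0$ computed for the auxiliary one. By \eqref{eq:G0}, $\Gamma_0\sim\rho^2\ln(1/\eps)$ as $\eps\to0$, so this lower bound exceeds $\eps$ for small $\eps$.

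\section{Discussion}
For regular sources, the optimal key length is the smooth min-entropy minus a penalty for sharing bins, and Theorem~\ref{thm:main} identifies that penalty. For symmetric regular sources, and for almost every source with $|\mathcal Z|>|\mathcal Y|$, no function improves on two-universal hashing by more than $o(1)$ bits. In the remaining regular cases, hashing with type-dependent bin probabilities is optimal.

Several questions are left open. The converse uses compactness and gives no rate of convergence, so unlike Theorem~\ref{thm:oneshot} it yields no number at a given blocklength. We have not solved \eqref{eq:Gamma} in closed form for all square sources. Rank-deficient sources can behave differently, as the last example shows, because the key may contain information about $Y$ that is exactly independent of $Z$. Sources with zeros, such as the erasure source, need another argument, since noise on $Z$ then leaves the support. For a quantum adversary, even the right analog of the identity \eqref{eq:overflow} is unclear.

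\begin{thebibliography}{99}\small
\bibitem{BBR} C.~H. Bennett, G. Brassard, and J.-M. Robert, ``Privacy amplification by public discussion,'' SIAM J. Comput. \textbf{17}, 210 (1988).
\bibitem{Renes} J.~M. Renes, ``On privacy amplification, lossy compression, and their duality to channel coding,'' IEEE Trans. Inf. Theory \textbf{64}, 7792 (2018), arXiv:1708.05685.
\bibitem{RW} R. Renner and S. Wolf, ``Simple and tight bounds for information reconciliation and privacy amplification,'' Asiacrypt 2005.
\bibitem{YSP} W. Yang, R.~F. Schaefer, and H.~V. Poor, ``Wiretap channels: Nonasymptotic fundamental limits,'' IEEE Trans. Inf. Theory \textbf{65}, 4069 (2019), arXiv:1706.03866.
\bibitem{WH} S. Watanabe and M. Hayashi, ``Non-asymptotic analysis of privacy amplification via R\'enyi entropy and inf-spectral entropy,'' ISIT 2013.
\bibitem{Hayashi} M. Hayashi, ``Semi-finite length analysis for information theoretic tasks,'' arXiv:1811.00262.
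\bibitem{RT} B. Regula and M. Tomamichel, ``Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification,'' arXiv:2603.04493.
\bibitem{RC} B. Regula and H.-C. Cheng, ``Sharp one-shot bounds and optimal exponents of universal randomness extraction,'' arXiv:2611.33270.
\bibitem{CW} J.~L. Carter and M.~N. Wegman, ``Universal classes of hash functions,'' J. Comput. Syst. Sci. \textbf{18}, 143 (1979).
\bibitem{EL} R. Eldan and J.~R. Lee, ``Regularization under diffusion and anticoncentration of the information content,'' Duke Math. J. \textbf{167}, 969 (2018).
\bibitem{Chen} Y. Chen, ``Talagrand's convolution conjecture up to loglog via perturbed reverse heat,'' arXiv:2511.19374.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{BH} A.~D. Barbour and P. Hall, ``On the rate of Poisson convergence,'' Math. Proc. Cambridge Philos. Soc. \textbf{95}, 473 (1984).
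\bibitem{BR} R.~N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions} (Wiley, 1976).
\bibitem{BCT} M. Berta, H.-C. Cheng, and M. Tomamichel, ``Second-order expansion of privacy amplification under $f$-divergence criteria,'' arXiv:2609.11794.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971).
\end{thebibliography}

\end{document}
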